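\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\begin{document}
\title{LDPC Codes with Universal Local and Global Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An LDPC code with locality (LDPCL code) has sub-blocks that can be decoded alone, and joint checks that help when this fails. Ram and Cassuto showed that such codes achieve capacity when all sub-blocks pass through the same erasure channel. We extend their theorem to all memoryless channels, including channels that differ between sub-blocks or are correlated across them, and to any allocation of checks to groups of sub-blocks. One code, chosen without knowledge of the channel, attains the whole information-theoretic region under belief propagation, for every set of accessed sub-blocks. At gap $\delta$ it has $O(\log(1/\delta))$ edges per bit, which is the optimal order. The result includes universal LDPC codes for the multiple-access and Slepian--Wolf problems. For independent channels, a second construction attains the region with $O(1/\delta)$ rounds of communication between sub-blocks. This order is optimal among decoders that exchange hard decisions on a schedule fixed in advance.
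\end{abstract}

\section{Introduction}
A storage device should answer most reads from a small unit of data, and should still recover that unit when it is unusually noisy. The LDPCL codes of Ram and Cassuto~\cite{RC18} serve both needs. A codeword has $M$ sub-blocks of length $n$. Local checks involve one sub-block, and joint checks involve all of them. For any $0<\epsilon_L<\epsilon_G<1$, the main theorem of~\cite{RC18} gives ensembles whose rate tends to $1-\epsilon_G$, and whose belief-propagation (BP) thresholds on the binary erasure channel (BEC) are $\epsilon_L$ for local decoding and $\epsilon_G$ for global decoding.

That theorem concerns one erasure probability, shared by all sub-blocks. Real noise is not limited to erasures, and it varies from page to page. Joint checks are most valuable in just this situation, because they let a bad sub-block use redundancy that the good ones do not need. Suppose that the sub-blocks see independent binary memoryless symmetric (BMS) channels with capacities $1-h_1,\dots,1-h_M$. A code of rate $1-\epsilon_G$ with local threshold $\epsilon_L$ can be decoded globally only if
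\begin{equation}\label{eq:two}
\sum_{i=1}^M (h_i-\epsilon_L)^+\le M(\epsilon_G-\epsilon_L).
\end{equation}
Even on the BEC, the construction of~\cite{RC18} fails as soon as one $h_i$ exceeds $\epsilon_G$ (Remark~\ref{rem:cube}). Our objective is a single sparse code on which BP attains all of~\eqref{eq:two}, and also the corresponding region for correlated noise and for more levels of locality.

\subsection{Related Work}
Ram and Cassuto extended their construction to many layers in~\cite{RC20}, with proofs for the BEC. In~\cite{RC19,RC20b} they analyzed spatially coupled protograph codes with sub-block access, including erasure rates that vary between sub-blocks. Coupled bilayer codes achieve capacity on erasure relay channels~\cite{STS11,SGM14}. For worst-case erasures, the analogue of attaining~\eqref{eq:two} is maximal recoverability~\cite{GHJY14}.

For a single block, Kudekar, Richardson and Urbanke~\cite{KRU13} proved that coupled regular ensembles achieve capacity universally over BMS channels. Kumar, Young, Macris and Pfister~\cite{KYMP14} proved threshold saturation on these channels with a potential function. When all sub-blocks see the \emph{same} BMS channel, density evolution for regular bilayer ensembles reduces to that of one layer. Capacity in that special case can therefore be deduced from~\cite{KRU13}, and we do not claim it as new. Kasai~\cite{Kas26} recently achieved capacity on a single BMS channel with bounded degrees by using punctured variables. Our graphs have no punctured variables, and then logarithmic density is unavoidable~\cite{SU03}.

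Unequal and correlated channels lead to a multi-user problem. Numerical evidence that coupling is universal for such problems appears in~\cite{KK11,YPN11,YNPN11}, and~\cite{YNPN11} poses a proof for the Gaussian multiple-access channel as an open problem. Threshold saturation was proved for erasure models in~\cite{YJNP12}. We know of no earlier proof for general channels. Ours uses an ensemble with Poisson degrees, so it does not settle the question for the regular ensembles simulated in those papers.

Several of our tools are borrowed. The moment expansion of entropy and the potential are those of~\cite{Mon05,KYMP14}, adapted to columns of correlated bits. The one-sided comparison chain is from~\cite{YJNP12,KYMP14}, and summation along a monotone profile is in the spirit of~\cite{KRU15}. We remove an error floor with a high-rate code, as Raptor codes do~\cite{Sho06}. Section~\ref{sec:rounds} builds on successive decoding at the vertices of a polymatroid, as in~\cite{GRUW01}, and on chaining~\cite{HU13}.

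\subsection{Contributions}
\begin{enumerate}
\item In Section~\ref{sec:DE} we analyze coupled LDPCL ensembles for an arbitrary joint law of the sub-blocks and the channel output. The main new step is a bound on the potential that holds at every state and has an error exponentially small in the degree (Lemma~\ref{lem:gap}).
\item In Section~\ref{sec:cap} we prove the main result, Theorem~\ref{th:main}: one code attains the full region under BP, with $O(\log(1/\delta))$ edges per bit and $O(\delta^{-2}\log(1/\delta))$ iterations. The region and the order of the density are optimal (Theorem~\ref{th:conv}).
\item In Section~\ref{sec:rounds} we study the trade-off between the gap and the number of full-block accesses, which~\cite{RC18} explores by simulation. For independent channels and scheduled hard-decision exchanges, the optimal number of rounds is $\Theta(1/\delta)$ (Theorems~\ref{th:up} and~\ref{th:low}).
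\end{enumerate}

\section{Preliminaries}
\subsection{Symmetric Channels: Review from \cite{RU08}}
A BMS channel is described by a probability law $x$ on $[0,1]$. The receiver is told a \emph{reliability} $\theta\sim x$ and sees the input flipped with probability $(1-\theta)/2$. The point masses $\Delta_0$ and $\Delta_1$ are the useless and the perfect channel. With $h_2$ the binary entropy function, put
\begin{equation}\label{eq:series}
h(\theta)=h_2\Big(\frac{1-\theta}{2}\Big)=\sum_{k\ge1}\gamma_k(1-\theta^{2k}),\qquad
\gamma_k=\frac1{2k(2k-1)\ln2},\qquad \sum_k\gamma_k=1 .
\end{equation}
Let $\sH(x)=\int h\,dx$ and $\sB(x)=\int\sqrt{1-\theta^2}\,dx$. Since $1-\theta^2\le h(\theta)\le\sqrt{1-\theta^2}$,
\begin{equation}\label{eq:HB}
\sB(x)^2\le\sH(x)\le\sB(x)\le\Big(1-\int\theta^2dx\Big)^{1/2}.
\end{equation}
The reliability of a bit $X$, not necessarily uniform, given an observation $W$ is $|\E[(-1)^X\mid W]|$. If its law is $x$, then $H(X|W)=\sH(x)$, and the optimal decision errs with probability at most $\sB(x)$. A further observation of $X$ through a BMS channel $x'$ multiplies $\sB$ by $\sB(x')$. The reliability of a sum of independent bits is the product of their reliabilities, and $\sB$ is subadditive under this operation.

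Write $x\preceq x'$ if $\int\psi\,dx\le\int\psi\,dx'$ for all convex non-decreasing $\psi$. This holds exactly when the channel $x$ is a degraded version of $x'$~\cite[Ch.~4]{RU08}. We use the same order for finite measures of equal mass, and componentwise for tuples. Mixtures preserve it.

We also use the following result on expander codes (\cite{SS96}; see \cite[Ch.~8]{RU08}). For each $K>5$ there is an $\alpha>0$ such that, with probability tending to one, a uniformly random simple $(5,K)$-regular Tanner graph on $n$ bits lets the bit-flipping algorithm correct every pattern of at most $\alpha n$ errors.

\subsection{Profiles and Admissible Sources}
A \emph{profile} is a non-zero family $r=(r_S)$ of non-negative numbers, indexed by the non-empty subsets $S$ of $[M]=\{1,\dots,M\}$. A check of \emph{type} $S$ involves only the sub-blocks in $S$. A code has \emph{profile $r$ and gap $\delta$} if each check is assigned a type $S$ with $r_S>0$ or $|S|=1$, and there are at most $(r_S+\delta)|S|n$ checks of type $S$.

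The setting of~\cite{RC18} is the \emph{two-level profile}, with $r_{\{i\}}=\epsilon_L$ and $r_{[M]}=\epsilon_G-\epsilon_L$. Its codes have rate at least $1-\epsilon_G-2\delta$.

A decoder accesses a set $A\subseteq[M]$ of sub-blocks. Local decoding is $|A|=1$, and global decoding is $A=[M]$. A \emph{column} consists of the bits that have the same index in the accessed sub-blocks. A \emph{source} on $A$ is a random pair $(X,Y)$ with $X\in\F_2^A$ and $Y$ arbitrary. The columns and their observations are $n$ independent copies of $(X,Y)$. The decoder knows the law of the source, the observations, and the values (syndromes) of the checks of types $S\subseteq A$.

For uniform $X$ this is transmission over a memoryless channel with a random coset of the code, known at both ends. For independent BMS channels the performance of our decoders is the same for every transmitted word, so the linear code itself can be used.

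\begin{definition}
A source on $A$ is \emph{admissible} if, for every $T\subseteq A$,
\begin{equation}\label{eq:adm}
H(X_T\mid X_{A\setminus T},Y)\le b_A(T):=\sum_{S\subseteq A,\;S\cap T\ne\emptyset}|S|\,r_S .
\end{equation}
\end{definition}

For the two-level profile and independent BMS channels, \eqref{eq:adm} reads $h_i\le\epsilon_L$ when $A=\{i\}$. It is~\eqref{eq:two} when $A=[M]$.

BP runs with the flooding schedule on the graph whose variable nodes are the columns, each with prior $P(X|Y)$. For independent sub-blocks this is ordinary BP on the Tanner graph.

Throughout, $r_0\in(0,1]$ and $Q$ are any numbers such that
\begin{equation}\label{eq:r0Q}
r_S\ge r_0\ \text{ whenever } r_S>0,\qquad \sum_{S\ni i,\ r_S>0}(r_S+1)\le Q\ \text{ for all } i .
\end{equation}

\subsection{Coupled LDPCL Ensembles}\label{sec:ens}
The ensemble has real parameters $\eta\in(0,1)$ and $d>0$, and integer parameters $w,L,K$. Put $\rho_S=r_S+\eta$ when $r_S>0$. Let $n=Lm$, where $m\to\infty$ through multiples of $K$. Place $m$ columns at each position $t=1,\dots,L$. There are two independent families of checks.

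\emph{Coupled checks.} For every $S$ with $r_S>0$ and every $s=1,\dots,L+w-1$, place $\lceil\rho_S|S|m\rceil$ checks of type $S$ at position $s$. Such a check includes each bit of the sub-blocks in $S$ at positions $s-w+1,\dots,s$ independently, with probability $d/(|S|wm)$.

\emph{Finishing checks.} Every sub-block receives an independent, uniformly random, simple $(5,K)$-regular graph of local checks.

Each sub-block thus contains a whole coupled chain, which is what allows it to be decoded alone.

\section{Decoding Analysis}\label{sec:DE}
In this section we fix $A$ and a source on $A$, and we use only the coupled checks. The letter $S$ ranges over subsets of $A$ with $r_S>0$, which we call the types.

Let $\mu=(\mu_i)_{i\in A}$ be finite measures on $[0,1]$. For each $i$, draw a Poisson process of intensity $\mu_i$. For each of its points $\theta$, observe $X_i$ independently with reliability $\theta$. Call all these observations $Z(\mu)$, and set
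\[
G(\mu)=H(X\mid Y,Z(\mu)),\qquad (\sV\mu)_i=\text{the law of the reliability of $X_i$ given }(Y,Z(\mu)).
\]
A \emph{state} is a tuple $x=(x_i)_{i\in A}$ of probability laws on $[0,1]$. For each $i\in S$, draw a Poisson$(d/|S|)$ number of independent samples from $x_i$. Let $y_S(x)$ be the law of the product of all these samples, and set
\[
(\sC x)_i=d\sum_{S\ni i}\rho_S\,y_S(x).
\]

\begin{lemma}\label{lem:DE}
The maps $\sV$ and $\sC$ preserve $\preceq$, and $\mu\preceq\mu'$ implies $G(\mu)\ge G(\mu')$. As $m\to\infty$, the laws $x_t^\ell$ of the reliabilities at position $t\in[L]$ after $\ell$ BP iterations obey
\begin{equation}\label{eq:DE}
x_t^{\ell+1}=\sV\bar\mu_t^\ell,\qquad
\bar\mu_t^\ell=\frac1w\sum_{s=t}^{t+w-1}\sC\bar x_s^\ell,\qquad
\bar x_s^\ell=\frac1w\sum_{t=s-w+1}^{s}x_t^\ell .
\end{equation}
Here $x_t^0=\sV0$ for $t\in[L]$, and all components of $x_t^\ell$ equal $\Delta_1$ for $t\notin[L]$.
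\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:DE}.
\end{IEEEproof}

We measure states and intensities by their moments. For $i\in A$ and $k\ge1$, let
\[
u(x)_{i,k}=1-\int\theta^{2k}dx_i,\qquad v(\mu)_{i,k}=\int\theta^{2k}d\mu_i,\qquad
\ip uv=\sum_{i,k}\gamma_ku_{i,k}v_{i,k}.
\]
Improving $x$ decreases $u$, and improving $\mu$ increases $v$. The Poisson generating function gives
\begin{equation}\label{eq:v}
v(\sC x)_{i,k}=d\sum_{S\ni i}\rho_Se^{-a_{S,k}(x)}\in[0,dQ],\qquad
a_{S,k}(x):=\frac d{|S|}\sum_{i\in S}u(x)_{i,k}.
\end{equation}

\begin{lemma}\label{lem:G}
If $\mu\preceq\mu'$ or $\mu=0$, then
$G(\mu)-G(\mu')\ge\ip{u(\sV\mu')}{v(\mu')-v(\mu)}$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:G}.
\end{IEEEproof}

The counterpart of $G$ on the check side is
\[
D(x)=\sum_S|S|\rho_S\sum_k\gamma_k\,\varphi(a_{S,k}(x)),\qquad
\varphi(a)=1-(1+a)e^{-a}=\int_0^ase^{-s}ds .
\]
For $a\le a'$ we have $\varphi(a')-\varphi(a)\le a'(e^{-a}-e^{-a'})$. Together with~\eqref{eq:v}, this gives
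\begin{equation}\label{eq:D}
D(x')-D(x)\le\ip{u(x')}{v(\sC x)-v(\sC x')}\qquad\text{whenever }x'\preceq x .
\end{equation}
We call $D(x)-G(\sC x)$ the \emph{potential} of $x$.

\subsection{Progress Along the Chain}
The next theorem says that after $L+w$ iterations, the entropy of every bit is controlled by a state whose potential is almost non-positive.

\begin{theorem}\label{th:wave}
There is a state $x^*$ such that
\[
D(x^*)-G(\sC x^*)\le\frac{2MdQ}{w},\qquad
\sH(x_{t,i}^{L+w})\le G(\sC x^*)\quad\text{for all }t\in[L],\ i\in A .
\]
\end{theorem}
\begin{IEEEproof}
Modify~\eqref{eq:DE} by starting from $\Delta_0$ at all $t\ge1$ and by setting $x_t^\ell=x_L^\ell$ for $t>L$. Positions $t\le0$ stay at $\Delta_1$. By Lemma~\ref{lem:DE} and induction, the modified states are degraded versions of the true ones, and they satisfy
\[
x_{t+1}^\ell\preceq x_t^\ell\preceq x_t^{\ell+1}\qquad(t\in\mathbb Z,\ \ell\ge0).
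\]
It suffices to prove the theorem for the modified chain.

Fix $\ell$ and omit it from the notation. Write $u_t=u(x_t^\ell)$, $u_t'=u(x_t^{\ell+1})$, $\bar u_s=u(\bar x_s)$, $v_s=v(\sC\bar x_s)$ and $\bar v_t=v(\bar\mu_t)$, for all integers $s,t$. The sequences $v_s$ and $\bar v_t$ are non-increasing. They are constant far to the left, and also from index $L+w-1$ on, where $\bar x_s=x_L$ and $\bar\mu_t=\sC x_L$. All sums below therefore have finitely many non-zero terms.

We have $u(\sV\bar\mu_t)\ge u_t'$ for every $t$. This is an equality for $t\in[L]$, it is trivial for $t\le0$, and for $t>L$ it follows from $\bar\mu_t\preceq\bar\mu_L$. Apply Lemma~\ref{lem:G} to each pair $\bar\mu_{t+1}\preceq\bar\mu_t$, sum over $t$, and use $G\ge0$ at the left end:
\begin{equation}\label{eq:w1}
G(\sC x_L)\ge\sum_t\ip{u_t'}{\bar v_t-\bar v_{t+1}}
\ge\sum_t\ip{u_t}{\bar v_t-\bar v_{t+1}}-\frac{dQ}{w}P_\ell ,
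\qquad P_\ell:=\sum_{t=1}^{L+w}\ip{u_t-u_t'}{\mathbf 1}.
\end{equation}
The second inequality holds because $u_t\ge u_t'$ and every entry of $\bar v_t-\bar v_{t+1}=(v_t-v_{t+w})/w$ lies in $[0,dQ/w]$.

Now exchange the order of summation. Every entry of $\bar u_{s+1}-\bar u_s$ is at most $1/w$, so by~\eqref{eq:D},
\begin{align}
\sum_t\ip{u_t}{\bar v_t-\bar v_{t+1}}
&=\sum_s\ip{\bar u_s}{v_s-v_{s+1}}\notag\\
&\ge\sum_s\ip{\bar u_{s+1}}{v_s-v_{s+1}}-\frac{MdQ}{w}\notag\\
&\ge\sum_s\big(D(\bar x_{s+1})-D(\bar x_s)\big)-\frac{MdQ}{w}
=D(x_L)-\frac{MdQ}{w}.\label{eq:w2}
\end{align}
By~\eqref{eq:w1} and~\eqref{eq:w2}, the potential of $x_L^\ell$ is at most $dQ(M+P_\ell)/w$. The sum of the $P_\ell$ over $\ell$ telescopes and is at most $M(L+w)$. Hence $P_\ell\le M$ for some $\ell<L+w$. Take $x^*=x_L^\ell$ for this $\ell$.

Finally, $\bar\mu_t^\ell\succeq\sC x^*$ for all $t$. Thus $\sH(x_{t,i}^{\ell+1})\le G(\bar\mu_t^\ell)\le G(\sC x^*)$ for $t\in[L]$, and further iterations only decrease the left side.
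\end{IEEEproof}

\subsection{Threshold}
It remains to show that a state of small potential leaves almost no uncertainty. A type $S$ that sends weak messages contributes nearly its whole budget $|S|\rho_S$ to $D$. The shortfall is not exponentially small in $d$. However, the messages that cause it also reduce $G$, and the two effects cancel up to an exponentially small term.

\begin{lemma}\label{lem:gap}
Let $c=r_0^2/41$ and $\beta=e^{-cd}$, and assume $\max\{M,Q\}\,\beta\le\eta/5$. If the source is admissible, then every state $x$ satisfies
\[
G(\sC x)\le M\beta\qquad\text{or}\qquad D(x)-G(\sC x)\ge 3\eta/5 .
\]
\end{lemma}
\begin{IEEEproof}
Write $Z=Z(\sC x)$, $a_S=a_{S,1}(x)$ and $v_i=v(\sC x)_{i,1}$. For $i\in U\subseteq A$, let
\[
F(U)=H(X_U\mid X_{A\setminus U},Y,Z),\qquad e_i(U)=H(X_i\mid X_{A\setminus U},Y,Z).
\]

\emph{Strong types.} Call a type $S$ strong if $a_S\le3$. If $i$ lies in a strong type, then $v_i\ge dr_0e^{-3}$. By~\eqref{eq:HB} and the product rule for $\sB$,
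\[
H(X_i\mid Y,Z)\le\exp\Big(-\int\big(1-\sqrt{1-\theta^2}\big)\,d(\sC x)_i\Big)\le e^{-v_i/2}\le\beta ,
\]
since $2e^3<41$. Let $U_0$ be the set of $i\in A$ that lie in no strong type. The chain rule gives
\begin{equation}\label{eq:g1}
G(\sC x)\le M\beta+F(U_0).
\end{equation}
If no type meets $U_0$, then $F(U_0)\le b_A(U_0)=0$ and the first alternative holds. Assume from now on that some type meets $U_0$.

\emph{Pruning.} Start with $U=U_0$. While some type $S$ meets $U$ and satisfies $\sum_{i\in S\cap U}e_i(U)\le|S|r_S/2$, replace $U$ by $U\setminus S$. By the chain rule, such a step has $F(U)\le|S|r_S/2+F(U\setminus S)$.

Let $\mathcal P$ be the family of types used, let $U$ be the final set, and let $\mathcal N$ be the family of types that meet it. No type is used twice. The families $\mathcal P$ and $\mathcal N$ are disjoint and are not both empty. Their members meet $U_0$, so none is strong. Moreover,
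\begin{equation}\label{eq:g2}
F(U_0)\le F(U)+\sum_{S\in\mathcal P}\frac{|S|r_S}2,\qquad
\sum_{i\in S\cap U}e_i(U)^2\ge\frac{|S|r_S^2}{4}\quad(S\in\mathcal N).
\end{equation}
The second bound follows from the stopping rule and the Cauchy--Schwarz inequality.

\emph{The remaining set.} Apply Lemma~\ref{lem:G} to the source $X_U$ with side information $(X_{A\setminus U},Y)$, taking $\mu=0$ and $\mu'=((\sC x)_i)_{i\in U}$. Keep only the terms with $k=1$. By~\eqref{eq:HB}, the entries $u_{i,1}$ that occur are at least $e_i(U)^2$. Admissibility, \eqref{eq:v} and~\eqref{eq:g2} then give
\begin{equation}\label{eq:g3}
F(U)\le b_A(U)-\gamma_1\sum_{i\in U}v_i\,e_i(U)^2
\le\sum_{S\in\mathcal N}|S|\big(r_S-cd\,\rho_Se^{-a_S}\big),
\end{equation}
where we used $\gamma_1r_S^2/4\ge c$.

\emph{Comparison with $D$.} Since $a_{S,k}\ge a_S$ and $\varphi$ is non-negative and increasing, $D(x)\ge\sum_{S\in\mathcal P\cup\mathcal N}|S|\rho_S\varphi(a_S)$. For $S\in\mathcal P$ we use $\varphi(a_S)\ge\varphi(3)>4/5$. For $S\in\mathcal N$ we use
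\[
\varphi(a)+cd\,e^{-a}=1-(1+a-cd)e^{-a}\ge1-e^{-cd}=1-\beta ,
\]
which follows from $1+z\le e^z$. By~\eqref{eq:g2} and~\eqref{eq:g3},
\[
D(x)-F(U_0)\ge\sum_{S\in\mathcal P}|S|\Big(\frac45\rho_S-\frac12r_S\Big)+\sum_{S\in\mathcal N}|S|(\eta-\rho_S\beta)\ge\frac{4\eta}5 ,
\]
because $\rho_S\beta\le Q\beta\le\eta/5$. Now~\eqref{eq:g1} yields the second alternative.
\end{IEEEproof}

\section{Universal Construction and Achieving Capacity}\label{sec:cap}
\begin{construction}\label{con:1}~

\underline{Input:} a profile $r$, numbers $r_0,Q$ satisfying~\eqref{eq:r0Q}, and $\eta\in(0,1/6]$.
\begin{enumerate}
\item Set $K=\lceil5/\eta\rceil$ and $d=41r_0^{-2}\ln(4K^2MQ)$.
\item Set $w=\lceil4MdQ/\eta\rceil$ and $L=\lceil wQ/\eta\rceil$.
\item Sample the ensemble of Section~\ref{sec:ens}.
\end{enumerate}
\end{construction}

No channel appears in the input. Let $P_b(\ell)$ be the probability of error after $\ell$ BP iterations, averaged over the accessed bits.

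\begin{theorem}\label{th:main}
Let $r$ be any profile and let $0<\delta\le1/2$. Construction~\ref{con:1} with $\eta=\delta/3$ yields a sequence of codes with profile $r$, gap $\delta$ and $n\to\infty$ that has the following properties, with absolute constants in $O(\cdot)$.
\begin{enumerate}
\item Every sub-block has $O\big(Qr_0^{-2}\log(MQ/\delta)\big)$ edges per bit.
\item With $\ell_0=L+w=O\big(MQ^3r_0^{-2}\delta^{-2}\log(MQ/\delta)\big)$, for every $j\ge0$,
\[
\limsup_{n\to\infty}\ \sup\,P_b(\ell_0+j)\le2^{-4^j}.
\]
The supremum is over all access sets $A$ and all admissible sources on $A$.
\item BP with a slowly growing number of iterations, followed by bit flipping, has block error probability tending to zero, uniformly over the same sets and sources.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
\emph{Redundancy and density.} Since $(w-1)\rho_S<\eta L$, for large $m$ there are at most $(r_S+2\eta)|S|n$ coupled checks of type $S$. Each sub-block has $5n/K\le\eta n$ finishing checks. So the gap is $3\eta=\delta$. The expected degree of a bit is at most $dQ+5+o(1)$, and the number of edges concentrates. This gives item~1.

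\emph{The first $\ell_0$ iterations.} Here $\beta=1/(4K^2MQ)$, so the hypothesis of Lemma~\ref{lem:gap} holds. The state $x^*$ of Theorem~\ref{th:wave} has potential at most $\eta/2<3\eta/5$. Hence $G(\sC x^*)\le M\beta$. By~\eqref{eq:HB},
\begin{equation}\label{eq:floor}
\sB(x_{t,i}^{\ell_0})\le\sqrt{M\beta}\le\frac1{2K}\qquad(t\in[L],\ i\in A).
\end{equation}

\emph{Removing the floor.} In the limit $m\to\infty$, the neighborhoods of any fixed depth in the full graph are trees. On a tree BP computes the exact posterior, so discarding part of the tree gives an upper bound on its error probability.

For a given bit, let $\mathcal T_0$ be the depth-$\ell_0$ tree of coupled checks rooted at its column. Form $\mathcal T_{j+1}$ by adding to $\mathcal T_0$ four finishing checks of that bit, other than the one through which the bit was reached. Attach a tree $\mathcal T_j$ to each of the $K-1$ other bits of these checks. The tree $\mathcal T_j$ has depth at most $\ell_0+j$, and its branches involve disjoint columns.

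Let $z_j$ be the largest value of $\sB$ for the root given $\mathcal T_j$, over all positions and sub-blocks. By~\eqref{eq:floor} and the two rules for $\sB$,
\[
Kz_0\le\tfrac12,\qquad Kz_{j+1}\le\tfrac12(Kz_j)^4 .
\]
Thus $z_j\le2^{-4^j}$.

\emph{One sequence for all sources.} Mark the nodes by their positions, types and sub-blocks. The neighborhoods of two randomly chosen columns are asymptotically independent. So, for each depth, the empirical distribution of marked neighborhoods converges in probability to the law of the limiting tree. There are countably many finite marked graphs, so the convergence holds in total variation.

Choose a sequence of graphs along which this convergence holds for all depths, the edge bound holds, and the finishing checks correct $\alpha n$ errors in every sub-block. This choice does not involve the source. The error probability of a bit is a function of its neighborhood with values in $[0,1]$, whatever $A$ and the source are. Item~2 follows.

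\emph{Block error.} By Markov's inequality, the probability that BP leaves more than $\alpha n$ errors in some accessed sub-block is at most $M2^{-4^j}/\alpha+o(1)$. Otherwise bit flipping corrects all errors. Letting $j$ grow slowly with $n$ proves item~3.
\end{IEEEproof}

\subsection{Optimality}
Both parts of the next theorem use standard arguments. The second is the erasure bound of Sason and Urbanke~\cite{SU03}.

\begin{theorem}\label{th:conv}
Consider any sequence of codes with profile $r$ and gap $\delta$, and any decoders.
\begin{enumerate}
\item If a source violates~\eqref{eq:adm} by more than $\delta\sum|S|$, summed over the types in use, then its bit error probability is bounded away from zero.
\item For the two-level profile, vanishing bit error probability with $\mathrm{BEC}(\epsilon_G)$ on all sub-blocks requires at least
$\epsilon_G\ln\big(1+\frac{\epsilon_G}{2\delta}\big)/\ln\frac1{1-\epsilon_G}-o(1)$ edges per bit.
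\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Reveal the sub-blocks in $A\setminus T$. Only the checks whose type meets $T$ still carry information, and each carries at most one bit. The conditional entropy of the sub-blocks in $T$ therefore remains linear in $n$. Fano's inequality gives item~1.

For item~2, let the graph have $C\le(\epsilon_G+2\delta)Mn$ checks and $E$ edges. A check with no erased neighbor carries no information. Fano's and Jensen's inequalities give
$\epsilon_GMn-o(n)\le C\big(1-(1-\epsilon_G)^{E/C}\big)$.
Hence $C\ge\epsilon_GMn-o(n)$ and $(1-\epsilon_G)^{E/C}\le2\delta/(\epsilon_G+2\delta)+o(1)$, which imply the claim.
\end{IEEEproof}

\begin{remark}
The bound~\eqref{eq:two} holds even for nonlinear codes. Local decoding on $\mathrm{BEC}(\epsilon_L)$ limits the entropy of each sub-block to $(1-\epsilon_L)n+o(n)$. Given the other sub-blocks, those in a non-empty set $T$ thus have entropy at least $Mn(1-\epsilon_G)-(M-|T|)n(1-\epsilon_L)-o(n)$. Global decoding requires this to be at most $n\sum_{i\in T}(1-h_i)+o(n)$. Taking $T=\{i:h_i>\epsilon_L\}$ gives~\eqref{eq:two}.
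\end{remark}

\begin{remark}\label{rem:cube}
In the construction of~\cite{RC18}, a fraction $P_0=\epsilon_L/\epsilon_G$ of the bits has no joint check, and these bits are placed independently of the local graphs. Suppose sub-block $i$ has erasure probability $h_i>\epsilon_G$. Even if every bit with a joint check is revealed, its local decoder faces erasure probability $P_0h_i>\epsilon_L$, and BP fails.
\end{remark}

\begin{example}
Take $M=4$, $\epsilon_L=0.05$ and $\epsilon_G=0.2$, so that the rate tends to $0.8$. The construction of~\cite{RC18} needs erasure probability at most $0.2$ in every sub-block. The code of Theorem~\ref{th:main} decodes $(h_1,\dots,h_4)=(0.2,0.2,0.2,0.2)$, and also $(0.35,0.35,0.05,0.05)$ and $(0.65,0.05,0.05,0.05)$. It does so for all BMS channels with these entropies.
\end{example}

\begin{example}
Use only local checks, with $r_{\{i\}}=1-R_i$, and let $X$ be uniform. Then~\eqref{eq:adm} becomes $\sum_{i\in T}R_i\le I(X_T;Y\mid X_{A\setminus T})$. So $M$ separately encoded LDPC coset codes, of rates at least $R_i-\delta$, are decoded by joint BP on every binary-input multiple-access channel whose uniform-input region contains $(R_i)$. With $r_{\{i\}}=R_i$ and a general source, \eqref{eq:adm} is the Slepian--Wolf region.
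\end{example}

\begin{remark}\label{rem:layers}
The parameters $d,w,L,K$ depend on the profile only through $M$, $r_0$ and $Q$. Deleting the same fraction of the coupled checks of a type at every position gives a sample for a smaller profile. The theorem applies to it as long as~\eqref{eq:r0Q} still holds. Any fixed number of nested layers therefore approach capacity simultaneously, which extends the multi-layer result of~\cite{RC20} to general channels.
\end{remark}

\section{Reducing the Communication Between Sub-Blocks}\label{sec:rounds}
When sub-blocks are stored apart, the expensive step is communication between them. Theorem~\ref{th:main} bounds the number $N_{JI}$ of joint iterations, as counted in~\cite{RC18}, by $O(\delta^{-2}\log(1/\delta))$ for any fixed target bit error probability. We now count only the exchanges themselves. In contrast to $N_{JI}$, a sub-block may reuse a received value as often as it likes at no cost.

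In this section $M\ge2$, and the source is \emph{independent}: it consists of independent pairs $(X_i,Y_i)$, with $h_i=H(X_i|Y_i)$. A check of type $S$ with $|S|\ge2$ is a sum of \emph{partial parities}, one for each sub-block in $S$.

\begin{definition}
A \emph{scheduled decoder} has one processor for each accessed sub-block. In each round, every processor broadcasts estimates of some of its partial parities. Which ones it broadcasts may depend on the code, on $A$ and on the law of the source, but not on the observations. Once all other partial parities of a check have been broadcast, a processor obtains its own by subtraction from the syndrome. Processor $i$ may compute freely from its observations, its local syndromes, and the partial parities obtained in this way. After the last round it outputs its sub-block. The decoder is \emph{reliable} if all broadcasts and outputs are correct with probability tending to one.
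\end{definition}

\subsection{A Construction with $O(1/\delta)$ Rounds}
We cut each sub-block into segments and decode them one after another. A joint check then serves the last of its segments to be decoded. We divide the joint checks into classes of geometrically decreasing size, and give each class its own coordinates in a lattice. The decoder can then choose the order within each class separately.

Assume $r_{\{i\}}>0$ for all $i$. Put $b=\max_i\sum_{S\ni i}|S|r_S$ and $\eta=\delta/6$. Take $d,w,L,K$ from Construction~\ref{con:1} for a single sub-block, with $r_0=\min\{1,\min_ir_{\{i\}}\}$ and $Q=2b+2$.

A \emph{segment} is a block of $Lm$ bits with its own finishing checks. A \emph{bundle of weight $\lambda$} on a segment consists of $\lceil\lambda m\rceil$ independent coupled parities at each check position, sampled as in Section~\ref{sec:ens} with $|S|=1$. By Theorem~\ref{th:main} and Remark~\ref{rem:layers}, a segment of sub-block $i$ can be decoded from the values of any bundles whose total weight $\lambda$ satisfies
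\begin{equation}\label{eq:seg}
\max\{h_i,r_0\}+\eta\le\lambda\le2b+1 .
\end{equation}

\begin{construction}\label{con:2}~

\underline{Input:} a profile with all $r_{\{i\}}>0$, and $\delta\in(0,1/2]$.
\begin{enumerate}
\item Set $J=\lceil M\ln(1+b/\eta)\rceil$. For $j\in[J]$, set $\omega_j=\frac1M(1-\frac1M)^{j-1}$ and $n_j=\lceil2bM^{3/2}\sqrt{\omega_j}/\eta\rceil$.
\item Let $p=(p_{j,i})$ range over the torus $\prod_{j\in[J]}\mathbb Z_{n_j}^M$, with unit vectors $\mathbf e_{j,i}$. Sub-block $i$ has one segment $(i,p)$ for each $p$.
\item The \emph{junction} $(j,p)$ consists of the segments $(i,p+\mathbf e_{j,i})$, $i\in[M]$. It is \emph{irregular} if $p_{j,i}=n_j-1$ for some $i$.
\item For each junction $(j,p)$ and each $S$ with $|S|\ge2$ and $r_S>0$, sample a bundle of weight $\omega_j|S|r_S$ on each of its segments in $S$. Add these bundles row by row to form checks of type $S$.
\item Give each segment $(i,p)$ a bundle of local checks of weight $r_{\{i\}}+2\eta$. Increase this weight by $b\omega_j$ for every $j$ such that the segment lies in an irregular junction of class $j$.
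\end{enumerate}
\end{construction}

For a bijection $\pi:A\to\{1,\dots,|A|\}$, let $g_i(\pi)$ be the sum of $|S|r_S$ over the sets $S\subseteq A$ with $|S|\ge2$ on which $\pi$ is maximized by $i$. Note that $g_i(\pi)\le b$.

\begin{lemma}\label{lem:orders}
For every admissible independent source there are $\pi_1,\dots,\pi_J$ such that
$r_{\{i\}}+\sum_j\omega_jg_i(\pi_j)\ge h_i-\eta$ for all $i\in A$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:orders}.
\end{IEEEproof}

\begin{theorem}\label{th:up}
Construction~\ref{con:2} yields a sequence of codes with profile $r$, gap $\delta$ and $O(\log(1/\delta))$ edges per bit, where the constant depends only on $r$. For every $A$ and every admissible independent source, these codes have a reliable scheduled decoder with at most $24bM^4/\delta$ rounds. Its processors use only BP and bit flipping.
\end{theorem}
\begin{IEEEproof}
We have $\sum_j\omega_j\le1$ and $\sum_j\sqrt{\omega_j}\le2\sqrt M$. Every segment lies in exactly one junction of each class, and a fraction at most $M/n_j$ of the junctions of class $j$ is irregular. The average extra weight in step~5 is therefore at most $bM\sum_j\omega_j/n_j\le\eta$.

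A bundle of weight $\lambda$ has at most $\lambda(1+\eta/Q)Lm+O(1)$ rows. Including the finishing checks, each sub-block thus has at most $(r_{\{i\}}+5\eta)n+O(1)$ local checks. For $|S|\ge2$ there are at most $(|S|r_S+\eta)n+O(1)$ checks of type $S$. So the gap is at most $\delta$ for large $m$. All bundles on a segment have total weight at most $2b+1$, so there are at most $(2b+1)d+5+o(1)$ edges per bit.

Take $\pi_1,\dots,\pi_J$ from Lemma~\ref{lem:orders}. Represent $p_{j,i}$ in $\{0,\dots,n_j-1\}$ and define
\[
\tau(p)=\sum_{j\in[J]}\sum_{i\in A}\pi_j(i)\,p_{j,i}.
\]
Segment $(i,p)$ is decoded after round $\tau(p)$, and its partial parities are broadcast in the next round. The number of rounds needed is
\[
\max_p\tau(p)\le M^2\sum_j(n_j-1)\le\frac{4bM^4}{\eta}=\frac{24bM^4}{\delta}.
\]

At a regular junction $(j,p)$ we have $\tau(p+\mathbf e_{j,i})=\tau(p)+\pi_j(i)$ for $i\in A$. Its segments are decoded in the order $\pi_j$, so the one in sub-block $i$ obtains bundles of total weight $\omega_jg_i(\pi_j)$ in time. At an irregular junction, step~5 supplies at least this weight. Each segment of sub-block $i$ therefore has total weight at least $r_{\{i\}}+2\eta+\sum_j\omega_jg_i(\pi_j)$ available. By Lemma~\ref{lem:orders}, \eqref{eq:seg} holds.

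The numbers of segments and bundles do not depend on $m$. We can thus choose one sequence of graphs for which Theorem~\ref{th:main} holds for all segments and all relevant collections of bundles. A union bound over the first segment to be decoded incorrectly proves reliability.
\end{IEEEproof}

\subsection{The Gap vs.\ Rounds Trade-Off}
The order $1/\delta$ cannot be improved, even with dense checks and unlimited local computation.

\begin{theorem}\label{th:low}
Take the two-level profile with $\Gamma=\epsilon_G-\epsilon_L$ and $\epsilon_L+M\Gamma\le1$. Consider a sequence of codes with gap $\delta$ that can be decoded, locally and globally, on all admissible independent erasure channels. Every reliable scheduled decoder for $\mathrm{BEC}(\epsilon_G)$ on all $M$ sub-blocks uses at least $(\Gamma-\delta)/(4\delta)$ rounds.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:low}.
\end{IEEEproof}

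\section{Summary}
Sparse checks and BP decoding lose nothing against the information-theoretic limit of multi-sub-block coding. One code attains that limit for all access sets and all memoryless channels, with density of optimal order. For independent channels, a second code attains it with the optimal order of scheduled rounds.

Some questions remain. We do not know whether $\delta^{-2}\log(1/\delta)$ is the best order for the number of flooding iterations. Theorem~\ref{th:low} does not cover soft messages, or schedules that adapt to the observations. Finally, all results take $n\to\infty$ at a fixed gap, and we give no finite-length bounds.

\appendices
\section{Proof of Lemma~\ref{lem:DE}}\label{app:DE}
If $\psi$ is convex and non-decreasing, so is $\theta\mapsto\psi(\theta\theta')$ for every $\theta'\in[0,1]$. Replacing the factors of the product one at a time shows that $y_S$ is monotone, and hence so is $\sC$.

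If $\mu\preceq\mu'$, degrading each observation in $Z(\mu')$ produces $Z(\mu)$. This gives $G(\mu)\ge G(\mu')$. It also shows that $\E[(-1)^{X_i}\mid Y,Z(\mu)]$ is a conditional expectation of $\E[(-1)^{X_i}\mid Y,Z(\mu')]$. Jensen's inequality for the convex function $\psi(|\cdot|)$ gives $\sV\mu\preceq\sV\mu'$.

As $m\to\infty$, the neighborhood of a column converges to a multi-type Poisson branching tree. A bit of sub-block $i\in S$ at position $t$ has a Poisson$(d\rho_S/w)$ number of checks of type $S$ at each position $s=t,\dots,t+w-1$. Such a check has a Poisson$(d/(|S|w))$ number of further bits in each sub-block of $S$, at each position $s-w+1,\dots,s$ that lies in $[L]$. All these numbers are independent, and all the further bits belong to new columns. Missing positions may be filled with bits of reliability one, since these do not change a product.

Consider one check of the root column. Its other bits and their subtrees are independent of that column. Their sum has reliability $\theta\sim y_S(\bar x_s^\ell)$. Add the optimal decision on this sum to the syndrome. The result is the root bit, flipped with probability $(1-\theta)/2$ independently of the root column, and together with $\theta$ it is a sufficient statistic. So the incoming messages form $Z(\bar\mu_t^\ell)$. A column reached through a check has the same law of further checks as the root. Hence outgoing messages and full posteriors both have law $\sV\bar\mu_t^\ell$.

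\section{Proof of Lemma~\ref{lem:G}}\label{app:G}
For a finite list $\Pi$ of pairs $(i,\theta)$, let $f(\Pi)\in[0,M]$ be the entropy of $X$ given $Y$ and the observations specified by $\Pi$. Let $\xi$ be the reliability of $X_i$ given these data. One more observation $O$ of $X_i$, with reliability $\theta$, lowers $f$ by the conditional mutual information between $X_i$ and $O$. By~\eqref{eq:series}, this equals
\[
\E\,h(\theta\xi)-h(\theta)=\sum_k\gamma_k\theta^{2k}\big(1-\E\,\xi^{2k}\big).
\]
Put $\mu^s=(1-s)\mu+s\mu'$, viewed as one measure on $A\times[0,1]$ with total mass $|\mu^s|$. Then
\[
G(\mu^s)=e^{-|\mu^s|}\sum_{q\ge0}\frac1{q!}\int f\,d(\mu^s)^{\otimes q}.
\]
Since $f$ is bounded and symmetric, we may differentiate term by term. With $\Pi$ a Poisson process of intensity $\mu^s$, this gives
\[
\frac{d}{ds}G(\mu^s)=\sum_i\int\E\big[f(\Pi\cup\{(i,\theta)\})-f(\Pi)\big]\,(\mu_i'-\mu_i)(d\theta)
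=-\ip{u(\sV\mu^s)}{v(\mu')-v(\mu)} .
\]
Under either hypothesis, $v(\mu')\ge v(\mu)$, and $Z(\mu^s)$ can be obtained from $Z(\mu')$ by degrading or deleting observations. Hence $u(\sV\mu^s)\ge u(\sV\mu')$. Integrating over $s\in[0,1]$ completes the proof.

\section{Proof of Lemma~\ref{lem:orders}}\label{app:orders}
The function $b_A$ is non-decreasing and submodular, and admissibility says that $(h_i)$ lies in its polymatroid. By Edmonds' theorem~\cite{Edm70}, every point of a polymatroid is dominated by a convex combination of its greedy vertices. Here these are the vectors $(r_{\{i\}}+g_i(\pi))_{i\in A}$. They lie in a hyperplane, so by Carath\'eodory's theorem $M$ of them suffice:
\[
h_i\le r_{\{i\}}+\sum_{\nu=1}^M\lambda_\nu\,g_i(\pi^\nu),\qquad\lambda_\nu\ge0,\quad\sum_\nu\lambda_\nu=1 .
\]
For $j=1,\dots,J$, pick an index $\nu$ whose remaining coefficient is largest, set $\pi_j=\pi^\nu$, and subtract $\omega_j$ from that coefficient. Before step $j$ the remaining coefficients sum to $(1-1/M)^{j-1}=M\omega_j$, so none becomes negative. At the end they sum to $(1-1/M)^J\le\eta/b$. Since $g_i\le b$, the lemma follows.

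\section{Proof of Theorem~\ref{th:low}}\label{app:low}
Let $\mathcal J$ be the set of joint checks, so $|\mathcal J|\le M(\Gamma+\delta)n$. For $\mathcal K\subseteq\mathcal J$, let $nf_{i,\mathcal K}(\epsilon)$ be the entropy of the uniform sub-block $i$ given its output on $\mathrm{BEC}(\epsilon)$, its local syndromes, and its partial parities in $\mathcal K$. This is the expected nullity of a fixed matrix restricted to the erased columns. Nullity is supermodular in the set of columns, so $f_{i,\mathcal K}$ is convex in $\epsilon$.

Local decoding gives $f_{i,\mathcal K}(\epsilon_L)=o(1)$. Put $\epsilon^*=\epsilon_L+M\Gamma$. The channel with $\epsilon^*$ on sub-block $i$ and $\epsilon_L$ elsewhere is admissible, so $f_{i,\mathcal J}(\epsilon^*)=o(1)$. Hence $f_{i,\mathcal K}(\epsilon^*)\le(|\mathcal J|-|\mathcal K|)/n+o(1)$. Since $\epsilon_G=(1-1/M)\epsilon_L+\epsilon^*/M$, convexity gives the upper bound in
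\begin{equation}\label{eq:f}
\Gamma-\delta-\frac{|\mathcal K|}{n}\le f_{i,\mathcal K}(\epsilon_G)\le\Gamma+\delta-\frac{|\mathcal K|}{Mn}+o(1),
\end{equation}
uniformly in $\mathcal K$. The lower bound holds because each known parity removes at most one bit of entropy.

Consider a reliable scheduled decoder with $N$ rounds. Let $\mathcal V^t$ be the set of checks for which at least $M-1$ processors have broadcast by round $t$, so $\mathcal V^0=\emptyset$. When a check enters this set, assign it an owner $i$ such that all processors other than $i$ have broadcast for it. Let $\mathcal V_i^t\subseteq\mathcal V^t$ be the checks owned by $i$. Let $\mathcal K_i^t$ consist of $\mathcal V_i^t$ and the checks for which $i$ has broadcast by round $t+1$. All these sets are deterministic.

Suppose the decoder makes no error. Any partial parity that processor $i$ obtains for a check it does not own is one that it has already broadcast. Its broadcasts up to round $t+1$ can therefore be computed from its observations, its local syndromes, and its true partial parities in $\mathcal V_i^t$. Fano's inequality gives
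$f_{i,\mathcal V_i^t}(\epsilon_G)\le f_{i,\mathcal K_i^t}(\epsilon_G)+o(1)$.
By~\eqref{eq:f}, $|\mathcal K_i^t|\le M|\mathcal V_i^t|+2M\delta n+o(n)$. Summing over $i$,
\[
\sum_i|\mathcal K_i^t|\le M|\mathcal V^t|+2M^2\delta n+o(n).
\]
Every $\mathcal K_i^t$ contains $\mathcal V^t$, and every check in $\mathcal V^{t+1}\setminus\mathcal V^t$ lies in at least $M-1$ of these sets. Hence
\[
(M-1)\big(|\mathcal V^{t+1}|-|\mathcal V^t|\big)\le2M^2\delta n+o(n).
\]
The final outputs are correct, so the same argument gives $f_{i,\mathcal V_i^N}(\epsilon_G)=o(1)$ for all $i$. By~\eqref{eq:f}, $|\mathcal V^N|\ge M(\Gamma-\delta)n-o(n)$. Letting $n\to\infty$ yields $N\ge(M-1)(\Gamma-\delta)/(2M\delta)$, which implies the theorem because $M\ge2$.

\end{document}
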